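\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Rationally Convex Immersions without Local Polynomial Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mitrea characterized the rational convexity of a totally real immersion by degenerate K\"ahler forms, assuming that the immersion is locally polynomially convex and has finitely many self-intersection points. We remove both assumptions. We also settle his question whether local polynomial convexity is automatic. It is automatic at isolated double points, whatever the tangency. It can fail at isolated points of any multiplicity at least three, already for Lagrangian tori in $\C^2$.
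\end{abstract}

\section{Introduction}

Our first result describes when a compact totally real immersion in $\C^n$ is rationally convex, with no condition on its self-intersections. In fact the singular set may be an arbitrary compact set.

\begin{theorem}\label{th1}
Let $\Sigma\subset X$ be compact subsets of $\C^n$ such that $X\setminus\Sigma$ is a smooth totally real submanifold, with or without boundary. Call a smooth function $\varphi$ \emph{isotropic} if $dd^c\varphi$ pulls back to zero on $X\setminus\Sigma$. The following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is rationally convex.
\item For every compact $W$ with $\Sigma\subset W\subset X$ and every neighborhood $V$ of $W$ in $\C^n$, there is a smooth isotropic plurisubharmonic function on $\C^n$ that is pluriharmonic near $W$ and strictly plurisubharmonic outside $V$.
\item There is a compact neighborhood $W$ of $\Sigma$ in $X$ such that, for every neighborhood $\Omega$ of $X$, some smooth isotropic plurisubharmonic function on $\C^n$ is pluriharmonic near $W$ and strictly plurisubharmonic outside $\Omega$.
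\end{enumerate}
\end{theorem}

The main case is $X=\iota(S)$, where $\iota$ is a totally real immersion of a compact manifold and $\Sigma$ is its set of multiple points.

For $\Sigma=\emptyset$, Duval \cite{Du1,Du2} and Duval and Sibony \cite{DS} proved that $X$ is rationally convex exactly when it is isotropic for a K\"ahler form. Gayet \cite{Ga} extended the sufficiency to Lagrangian immersions with transverse double points, and Duval and Gayet \cite{DG} to quadratic tangencies. Certain other singularities are treated in \cite{SS2,DL}, and regular totally real sets in \cite{BS}. Mitrea \cite{Mi} showed that a rationally convex immersion need not be isotropic for any K\"ahler form; for transverse double points the obstruction was identified by Gupta and Sahu \cite{GS}.

The closest result to ours is Mitrea's characterization \cite[Theorem 1.1]{Mi}. It concerns immersions with finitely many \emph{isolated self-intersections}. Near such a point $p$, the image is a union of $l$ smooth branches, any two of which meet only at $p$. We call $l$ the \emph{multiplicity}. Mitrea proved the equivalence of (a) and (b) below under the extra hypothesis that $X$ is locally polynomially convex.

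\begin{corollary}\label{cor}
Let $X$ be the image of a compact totally real immersion whose set of multiple points $\Sigma=\{p_1,\dots,p_N\}$ is finite. The following are equivalent:
\begin{enumerate}[(a)]
\item $X$ is rationally convex.
\item The $p_j$ have contractible neighborhoods $W_j$ in $X$ with the following property. For each neighborhood $\Omega$ of $X$ one can find open sets $U_j\subset V_j\Subset\Omega$, with $U_j\cap X=W_j$ and the $\ol V_j$ disjoint, and a smooth isotropic plurisubharmonic function on $\C^n$ that is pluriharmonic on $\bigcup U_j$ and strictly plurisubharmonic off $\bigcup\ol V_j$.
\item There are disjoint closed balls $B_j$ centered at $p_j$, with each $X\cap B_j$ contractible and rationally convex, and one smooth isotropic plurisubharmonic function on $\C^n$ that is pluriharmonic near $\Sigma$ and strictly plurisubharmonic off the interiors of the $B_j$.
\end{enumerate}
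\end{corollary}

By (c), a single form can replace the family in (b) when $X$ is locally rationally convex, and in particular under Mitrea's hypothesis.

Mitrea asked whether (b) forces local polynomial convexity. The next two theorems answer this question.

\begin{theorem}\label{th2}
Let $S_1,S_2$ be smooth totally real submanifolds of a neighborhood of $p\in\C^n$, with or without boundary, such that $S_1\cap S_2=\{p\}$. The following are equivalent:
\begin{enumerate}[(i)]
\item $S_1\cup S_2$ is polynomially convex near $p$.
\item Some compact neighborhood of $p$ in $S_1\cup S_2$ is rationally convex.
\item There is a smooth plurisubharmonic function $\varphi$ near $p$, strictly plurisubharmonic off $S_1\cup S_2$, such that $dd^c\varphi$ pulls back to zero on $S_1$ and on $S_2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th3}
Let $l\ge3$ and $2\le m\le n$. There are $l$ smooth embedded $m$-tori in $\C^n$, isotropic for the standard K\"ahler form and meeting pairwise exactly at the origin, whose union $X$ is rationally convex, although $X\cap\ol{B(0,r)}$ is not polynomially convex for any $r>0$.
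\end{theorem}

For $m=1$, local polynomial convexity always holds at an isolated self-intersection, by Stolzenberg's theorem on curves \cite{Sto}. So the answer to Mitrea's question is positive for curves and for double points, and negative for every other dimension and multiplicity. In particular, Corollary~\ref{cor} covers immersions that \cite{Mi} does not. Theorem~\ref{th2} also extends the theorem of Shafikov and Sukhov \cite{SS1} on transverse Lagrangian double points to arbitrary tangencies and degenerate forms.

Theorem~\ref{th2} is local. We do not prove its global analogue, namely that for double points the form in Corollary~\ref{cor}(c) need not vanish near $\Sigma$.

Theorem~\ref{th1} and its corollary are proved in Sections~\ref{s3} and~\ref{s4}, Theorem~\ref{th2} in Section~\ref{s5}, and Theorem~\ref{th3} in Section~\ref{s6}.

\section{Preliminaries}

Smooth means $C^\infty$, and we write psh for plurisubharmonic. A continuous function is \emph{strictly psh} if locally it remains psh after a small multiple of $|z|^2$ is subtracted. We use $d^c=i(\db-\partial)$, so that $2\partial\varphi=d\varphi+i\,d^c\varphi$. A function is \emph{$\db$-flat} on a set if its $\db$ vanishes there to infinite order. The unit disc is $\D$, and its boundary carries normalized Lebesgue measure.

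The rational hull $\mathcal R(X)$ of a compact set $X$ consists of the points $z$ such that every polynomial vanishing at $z$ has a zero on $X$. We say that $X$ is \emph{polynomially convex near $p$} if $X\cap\ol{B(p,r)}$ is polynomially convex for all small $r$. We shall use the following known results.

\begin{enumerate}[(A)]
\item \cite[Theorem 1.1]{DS} If $\Psi$ is continuous and psh on $\C^n$ and $\C^n\setminus\operatorname{supp}dd^c\Psi$ is bounded, then $\{z:\dist(z,\operatorname{supp}dd^c\Psi)\ge s\}$ is rationally convex for every $s>0$.

\item \cite[Theorem 2.1]{DS} If $X$ is rationally convex and $z\notin X$, some smooth psh function on $\C^n$ is pluriharmonic near $X$ and strictly psh at $z$. Taking finite sums and adding a convex function of $|z|^2$, we can make it strictly psh outside any given neighborhood of $X$.

\item (Rossi, Oka--Weil; see \cite{St}.) Let $Z=\mathcal R(X)$. If $P$ is a closed polydisc disjoint from $X$ and $f$ is holomorphic near $P$, then $|f|\le\max_{Z\cap\partial P}|f|$ on $Z\cap P$. The set $Z$ has a basis of Stein neighborhoods, and functions holomorphic near $Z$ are uniform limits on $Z$ of rational functions with poles off $Z$.

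\item \cite{HW,St} Let $M$ be a smooth totally real submanifold. Smooth functions on $M$ have smooth extensions that are $\db$-flat on $M$, with support in any given neighborhood of the original support. The function $\dist(\cdot,M)^2$ is strictly psh near $M$, and small compact subsets of $M$ are polynomially convex. Every polynomially convex compact set is the zero set of a continuous psh function $\rho\ge0$ on $\C^n$.

\item \cite{Po} If $X$ is a compact subset of an open ball $B$ and $z$ lies in its polynomial hull, there are holomorphic discs $u_\nu:\ol\D\to B$ with $u_\nu(0)=z$ such that $\dist(u_\nu,X)\to0$ in measure on $\partial\D$.

\item \cite{Ch,CCS} If the cluster set of a bounded holomorphic disc on an open boundary arc lies in a compact subset of a smooth totally real submanifold, then the disc is smooth up to that arc.
\end{enumerate}

\begin{lemma}\label{tr}
If $\mathcal R(X)$ lies in a finite union of compact totally real submanifolds, then $X$ is rationally convex.
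\end{lemma}

\begin{proof}
Otherwise some nonempty relatively open subset of $\mathcal R(X)\setminus X$ lies in one of the submanifolds, say $M$. At a point of this subset choose affine coordinates in which the point is $0$ and $T_0M\subset\R^n$. The modulus of $\exp(-\sum z_j^2)$ has a strict local maximum on $M$ at $0$. This contradicts (C).
\end{proof}

In Sections~\ref{s3} and~\ref{s4}, $X$ and $\Sigma$ are as in Theorem~\ref{th1}, and $d=\dist(\cdot,X)$. In a small ball $B$ about a point $q\in X\setminus\Sigma$ we can write
\begin{equation}\label{local}
X\cap B=\{z\in M: b(z)\le0\},
\end{equation}
where $M$ is a totally real submanifold of $B$ without boundary. Here $b=-1$ if $q$ is an interior point, and otherwise $b$ is smooth with $db|_M\ne0$. We put $d_M=\dist(\cdot,M)$.

\section{Necessity of the K\"ahler Condition}\label{s3}

The implication (ii)$\Rightarrow$(iii) in Theorem~\ref{th1} is trivial. Here we prove the following.

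\begin{proposition}\label{p1}
In Theorem~\ref{th1}, (i) implies (ii).
\end{proposition}

The local construction is a variant of the one in \cite[Section 3]{Mi}.

\begin{lemma}\label{bump}
Let $W\supset\Sigma$ and $C$ be disjoint compact subsets of $X$. There is a smooth isotropic psh function on a neighborhood of $X$ that vanishes near $W$ and is strictly psh near $C$.
\end{lemma}

\begin{proof}
Let $q\in C$. Take a small ball $B$ as in \eqref{local} with $\ol B\cap W=\emptyset$, and a smaller concentric ball $B'$. Choose a real function on $M$ that is positive at $q$ and negative off $B'$, and let $F$ be a $\db$-flat extension of it. On $M$ the pull-back of $d^c\re F$ equals that of $d\im F$, which is zero.

Let $\sigma$ be smooth and convex, with $\sigma=0$ on $(-\infty,0]$ and $\sigma'>0$ on $(0,\infty)$. For small $\delta>0$, the function $\sigma(d_M^2+\delta\re F)$ is psh in $B$ and strictly psh near $q$, and its $d^c$ pulls back to zero on $M$. It vanishes near $X\cap(B\setminus B')$, so it extends by zero to a neighborhood of $X$. A finite sum of such functions has the required properties.
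\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
We may assume that $V$ is open. Apply the lemma with $C=X\setminus V$, obtaining a function $\rho$ that is strictly psh on an open set $O\supset C$. Let $\chi$ be a cutoff function, supported in the domain of $\rho$ and equal to $1$ on a neighborhood $\Omega\subset V\cup O$ of $X$. By (B), there is a smooth psh function $\psi$ that is pluriharmonic near $X$ and strictly psh outside $\Omega$. Then $\psi+\ee\chi\rho$ satisfies (ii) for small $\ee>0$.
\end{proof}

\section{Sufficiency of the K\"ahler Condition}\label{s4}

\begin{proposition}\label{p2}
In Theorem~\ref{th1}, (iii) implies (i).
\end{proposition}

In \cite{Mi}, local polynomial convexity supplies a psh function near $X$ whose zero set is exactly $X$. We use a function with a larger zero set. We then control the excess by convolution, a device from the proof of (A) in \cite{DS}. Two lemmas are needed.

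\begin{lemma}\label{rho}
Let $C\subset X\setminus\Sigma$ be compact. There is a Lipschitz psh function $\rho\ge0$ on a neighborhood of $X$ that vanishes on $X$ and, near $C$, is strictly psh and satisfies $\rho\ge cd^2$ for some $c>0$.
\end{lemma}

\begin{proof}
In a small ball $B$ about $q\in C$, the function $\rho_0=d_M^2+\max(b,0)^2$ is strictly psh and comparable to $d^2$. Let $g\ge0$ be smooth, zero near $q$, and positive outside a smaller ball $B'$. For small $\delta>0$, the function $\max(\rho_0-\delta g,0)$ is psh. It equals $\rho_0$ near $q$, and it vanishes on $X\cap B$ and near $X\cap(B\setminus B')$. Extend it by zero to a neighborhood of $X$, and add finitely many such functions.
\end{proof}

\begin{lemma}\label{jet}
Let $\varphi$ be smooth, psh and isotropic, let $q\in X\setminus\Sigma$, and let $\eta>0$. Near $q$ there is a smooth function $F$, $\db$-flat on $X$, such that $\re F=\varphi$ and $dF=2\partial\varphi$ at the points of $X$, and
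\[
\varphi-\re F\ge-\eta d^2 .
\]
\end{lemma}

\begin{proof}
Put $\varphi_1=\varphi+\frac\eta2d_M^2$. Its Levi form $L$ at $q$ is positive definite. Choose smooth coordinates $(w',w'')\in\C^m\times\C^{n-m}$ centered at $q$ and $\db$-flat on $M$, in which $M=\{\im w'=0,\ w''=0\}$ and the two factors are $L$-orthogonal at $q$. To obtain them, extend a parametrization of $M$ in a $\db$-flat way and add a linear map of $w''$ onto the $L$-orthogonal complement of $T_qM+iT_qM$.

The pull-back of $2\partial\varphi$ to $X$ is closed. Near $q$ it therefore equals $dA$, with $\re A=\varphi$ on $X$. Extend $A$ to $M$, and put $B_k=2\,\partial\varphi/\partial w_k''$ on $M$. Extend $A$ and the $B_k$ to functions of $w'$ that are $\db$-flat on $\R^m$, and set
\[
F=A(w')+\sum B_k(w')w_k''+\sum c_{jk}w_j''w_k'' .
\]
For any constants $c_{jk}$, this function has all the stated properties except possibly the inequality.

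The function $R=\varphi_1-\re F$ and its gradient vanish on $X$. For suitable $c_{jk}$, its quadratic Taylor polynomial at $q$ is therefore
\[
P(\im w')+\re\sum e_{jk}(\im w_j')w_k''+H(w''),
\]
with $P$ a real quadratic form and $H$ a Hermitian form. The Levi form of this polynomial is $L$. Hence all $e_{jk}$ vanish, and $P$ and $H$ are positive definite.

At nearby points of $X$, the Hessian of $R$ annihilates $TM$ and is positive on a complement, so it is nonnegative. Taylor's formula at a nearest point of $X$ gives $R\ge-O(d^3)$. Since $d_M\le d$, the inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p2}]
Fix $x\notin X$. By (A), it is enough to find a continuous psh function on $\C^n$ that is pluriharmonic near $X$, and strictly psh near $x$ and outside a compact set.

\smallskip
\noindent\emph{Step 1: a psh majorant of $\varphi$.}
Let $W$ be as in (iii), and let $C$ be the closure of $X\setminus W$. Then $C\cap\Sigma=\emptyset$. Lemma~\ref{rho} gives a function $\rho$ on a bounded neighborhood $\Omega_0\not\ni x$ of $X$. It also gives an open set $O$, with $C\subset O\Subset\Omega_0\setminus\Sigma$, on which $\rho$ is strictly psh and $\rho\ge cd^2$.

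Choose an open set $\Omega$ with $X\cup\ol O\subset\Omega\Subset\Omega_0$. Multiply $\rho$ by a nonnegative cutoff function supported in $\Omega_0$ and equal to $1$ near $\ol\Omega$, and keep the name $\rho$. Since $\rho$ was Lipschitz and psh, $dd^c\rho$ is bounded below. Let $\varphi$ be given by (iii) for this $\Omega$. After multiplying $\varphi$ by a large constant, $\varphi+\rho$ is strictly psh outside $\Omega$.

Let $G$ be the largest open set on which $\varphi$ is pluriharmonic, so that $W\subset G\subset\Omega$. Let $\varphi_s$ be the convolution of $\varphi$ with a smooth radial probability density that is positive exactly on $B(0,s)$. Then $\varphi_s\ge\varphi$. Equality holds at $z$ exactly when $\varphi$ is harmonic on $B(z,s)$, that is, when $B(z,s)\subset G$.

Take $\theta\in C_c^\infty(O)$ with $0\le\theta\le1$ and $\theta=1$ near $C$, and put
\[
\Phi=\theta\varphi+(1-\theta)\varphi_s+\rho .
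\]
Since $\varphi_s\to\varphi$ in $C^2_{\rm loc}$, for small $s$ the function $\Phi$ is psh on $\C^n$, and strictly psh on $O$ and outside $\Omega$. We also take $s<\dist(W,\C^n\setminus G)$. We have $\Phi\ge\varphi+\rho$, and the set $A=\{\Phi=\varphi\}$ is compact, with
\begin{equation}\label{A}
X\subset A\subset\Omega,\qquad A\cap O=X\cap O,\qquad A\setminus C\subset G .
\end{equation}

\smallskip
\noindent\emph{Step 2: an almost pluriharmonic minorant near $A$.}
Cover $C$ by balls $B_1,\dots,B_N\Subset O$ carrying functions $F_k$ from Lemma~\ref{jet}, with $\eta=c/4$. Near each point of $G$, let $F_0$ denote a holomorphic function with real part $\varphi$.

For $k\geq1$ choose $\chi_k\in C_c^\infty(B_k)$, nonnegative and $\db$-flat on $X$, with $\sum\chi_k=1$ on $C$. Put $\chi_0=\tau(\sum_{k\ge1}\chi_k)$. Here $\tau:\C\to\C$ is smooth, $\db$-flat and nonnegative on $\R$, zero near $1$, and positive at $0$. Then $\chi_0$ vanishes near $C$, and $\sum_{k\ge0}\chi_k>0$ on $A$. After dividing by this sum, we may assume that it equals $1$ near $A$.

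Near a point of $A$, add imaginary constants to those $F_k$ that occur there so that they agree at that point, and put $F=\sum_{k\ge0}\chi_kF_k$. All the $F_k$ have differential $2\partial\varphi$ at points of $X$. So near a point of $X\cap O$ they agree on $X$, and their differences are $O(d^2)$. Near $A\setminus O$ we simply have $F=F_0$. The germs $F$ are thus compatible along $A$ up to imaginary constants. Hence
\[
u=\re F,\qquad \beta=\db F
\]
are well defined on a neighborhood of $A$.

Near $A\setminus O$ we have $u=\varphi$ and $\beta=0$. Near $X\cap O$, the form $\beta$ vanishes to infinite order on $X$. There we also have $\im\chi_k=O(d)$, $\re\chi_k\ge-O(d)$ and $\varphi-\re F_k=O(d^2)$. Therefore
\[
\varphi-u=\sum(\re\chi_k)(\varphi-\re F_k)+O(d^3)\ge-\tfrac c2d^2 .
\]

Put $r=\Phi-u$. Near $A\setminus O$, the function $r=\Phi-\varphi$ is psh. Near $X\cap O$ we have $r\ge\frac c2d^2$, and $r$ is psh because $\Phi$ is strictly psh and $dd^cu=0$ at the points of $X$. So $A$ has an open neighborhood $U\Subset\Omega$ with the following properties. Near $\ol U$, the function $r$ is Lipschitz, psh and nonnegative, its zero set is $A$, and $|\beta|\le C_kr^k$ for every $k$.

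\smallskip
\noindent\emph{Step 3: correction and gluing.}
We solve $\db$ on thin sublevel sets, as in \cite{HW}. For small $t>0$, the set $U_t=\{z\in U:r<t\}$ is relatively compact in $U$, hence pseudoconvex. H\"ormander's theorem \cite{Ho} gives a smooth $v$ on $U_t$ with $\db v=\beta$ and $\|v\|_{L^2(U_t)}=O(t^k)$ for every $k$.

Since $r$ is Lipschitz, $U_t$ contains the ball of radius $\delta=c't$ about each point of $\ol U_{t/2}$, with $c'>0$ fixed. The standard estimate
\[
|v(z)|\le C\Bigl(\delta^{-n}\|v\|_{L^2(B(z,\delta))}+\delta\sup_{B(z,\delta)}|\db v|\Bigr)
\]
then gives $|v|<t/8$ on $\ol U_{t/2}$ when $t$ is small.

The function $u'=u-\re v+t/4$ is pluriharmonic on $U_t$, because $F-v$ is holomorphic. Now $\Phi-u'=r+\re v-t/4$ is negative on $A$ and positive on $\partial U_{t/2}$. Hence the function equal to $\max(\Phi,u')$ on $U_{t/2}$ and to $\Phi$ elsewhere is continuous and psh. It equals $u'$ near $X$, and it is strictly psh outside $\Omega$. This is the required function.
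\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Assume (a). For small $r$, the sets $W_j=X\cap B(p_j,r)$ and their closures are contractible. Given $\Omega$, choose neighborhoods $V_j\Subset\Omega$ of $\ol W_j$ with disjoint closures. Apply Theorem~\ref{th1}(ii) with $W=\bigcup\ol W_j$ and $V=\bigcup V_j$. Let $U_j\subset V_j\cap B(p_j,r)$ be a neighborhood of $W_j$ on which the resulting function is pluriharmonic. This gives (b). Conversely, (b) implies Theorem~\ref{th1}(iii), hence (a).

Condition (a) implies (c) by Theorem~\ref{th1}(ii) with $W=\Sigma$, because intersections of rationally convex sets are rationally convex.

Finally, let $\varphi$ be as in (c). Let $D$ be the compact set where $\varphi$ is not strictly psh, and let $W$ be a compact neighborhood of $\Sigma$ in $X$ near which $\varphi$ is pluriharmonic. Given $\Omega$, use (B) to find $\psi_j$, pluriharmonic near $X\cap B_j$ and strictly psh outside $\Omega$. By contractibility, $d^c\psi_j=da_j$ near $X\cap B_j$.

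Let $\chi_j\in C_c^\infty(\operatorname{int}B_j)$ equal $1$ near $D\cap B_j$. The pull-back $\beta_j$ of $d(\chi_ja_j)-d^c(\chi_j\psi_j)$ to $X\setminus\Sigma$ has compact support off $D$. There is a real $\theta_j\in C_c^\infty(\C^n\setminus D)$ such that $d^c\theta_j$ pulls back to $\beta_j$. Indeed, by a partition of unity it suffices to treat a form $g\,dt$ with small support, and for this we take $-g\im\tilde t$, where $\tilde t$ is a $\db$-flat extension of $t$. For small $\ee>0$, the function $\varphi+\ee\sum(\chi_j\psi_j+\theta_j)$ satisfies Theorem~\ref{th1}(iii).
\end{proof}

\section{Local Polynomial Convexity at Double Points}\label{s5}

In Theorem~\ref{th2}, (i) trivially implies (ii). Given (ii), a series of functions from (B) with rapidly decreasing positive coefficients gives (iii). It remains to prove the following.

\begin{proposition}\label{p3}
In Theorem~\ref{th2}, (iii) implies (i).
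\end{proposition}

Let $p=0$ and $\Pi_j=T_0S_j$, and let $\pi_j$ be the real orthogonal projection onto $\Pi_j^\perp$. The first lemma uses real Jordan forms, following Weinstock \cite{We}.

\begin{lemma}\label{peak}
There is a homogeneous holomorphic polynomial $G$, of degree $k\ge2$, with $\re G>0$ on $(\Pi_1\cup\Pi_2)\setminus\{0\}$. Moreover, there is a constant $C_0$ such that
\begin{equation}\label{lin}
\|w\|_{L^k(\partial\D)}\le C_0\|\pi_jw\|_{L^k(\partial\D)}
\end{equation}
for every bounded holomorphic $w:\D\to\C^n$ with $w(0)=0$ and every measurable function $j:\partial\D\to\{1,2\}$.
\end{lemma}

\begin{proof}
For the first claim we may enlarge the planes and change coordinates, so that $\Pi_1=\R^n$ and $\Pi_2=M\R^n$ with $M\in GL_n(\C)$. Choose a nonreal $\lambda$ with $|\lambda|=1$ and $\det(M-\lambda^2\ol M)\ne0$. Then $\Pi_2$ is transverse to $\lambda\R^n$. So $\Pi_2=(I+\lambda B)\R^n$, with $B$ real and $I+\lambda B$ invertible.

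The existence of $G$ is an open condition on $B$, and it is invariant under real conjugation. The closure of the conjugacy class of $B$ contains a block diagonal matrix with the same eigenvalues and with blocks $(\alpha)$ or $\left(\begin{smallmatrix}\alpha&-\beta\\ \beta&\alpha\end{smallmatrix}\right)$. So we may assume that $B$ has this form.

Let $Q_\mu$ be the sum of the squares of the coordinates in the $\mu$th block. Then $Q_\mu((I+\lambda B)x)=c_\mu Q_\mu(x)$ with $c_\mu\ne0$. By Dirichlet's theorem there is $N\ge1$ with $\re c_\mu^N>0$ for all $\mu$. Take $G=\sum Q_\mu^N$.

By homogeneity and compactness, $|z|^k\le C_1\re G(z)+C_2|\pi_jz|^k$ on $\C^n$ for $j=1,2$. Substitute $z=w$ and integrate over $\partial\D$. The integral of $G(w)$ is $G(w(0))=0$, which gives \eqref{lin}.
\end{proof}

Put $X_j=S_j\cap\ol{B(0,r)}$, $X=X_1\cup X_2$ and $\delta=\min(1,1/(4C_0))$. For all small $r$ the following hold:
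\begin{itemize}
\item $\varphi$ is defined near $\ol{B(0,2r)}$, and $\re G\ge c|z|^k$ on $X$ with $c>0$;
\item $X_j$ is the zero set of a continuous psh function $\rho_j\ge0$ on $\C^n$;
\item $\pi_jz=N_j(z)$ on $X_j$, for some $\delta$-Lipschitz map $N_j:\C^n\to\C^n$.
\end{itemize}
Let $\mathbb S=\{\zeta:0<\im\zeta<1\}$.

\begin{lemma}\label{strip}
Every point $x\notin X$ of the polynomial hull of $X$ lies in the image of a holomorphic map $V:\mathbb S\to\ol{B(0,2r)}$ satisfying
\begin{equation}\label{bc}
\rho_1(V(\zeta))\le C\im\zeta,\qquad \rho_2(V(\zeta))\le C(1-\im\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Take discs $u=u_\nu$ in $B(0,2r)$ from (E), with center $x$. On $\partial\D$, let $j=j_\nu$ be the index of a nearest set $X_j$ to $u$. Then $\dist(u,X_j)\to0$ in $L^k$.

Let $t_\nu$ be the measure of $\{j=2\}$. Passing to a subsequence, $t_\nu\to t$. If $t=0$, then $\rho_1(x)\le\int\rho_1(u_\nu)\to0$, which is false. Likewise $t\ne1$.

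Let $\zeta_\nu:\D\to\mathbb S$ be holomorphic, with $\zeta_\nu(0)=it_\nu$ and with $\im\zeta_\nu=j-1$ almost everywhere on $\partial\D$. Let $\kappa_\nu:\D\to\mathbb S$ be a conformal map with $\kappa_\nu(0)=it_\nu$. Then $b=\kappa_\nu^{-1}\circ\zeta_\nu$ is an inner function with $b(0)=0$. It therefore preserves the measure on $\partial\D$, and $j$ is a function of $b$.

Let $\E$ be the conditional expectation with respect to $b$, and write $\E u=U_\nu\circ b$. Since $\int u\,b^l=0$ for $l\ge1$, the function $U_\nu$ extends holomorphically to $\D$. We have $|U_\nu|\le2r$ and $U_\nu(0)=x$. Thus $w=u-\E u$ is bounded and holomorphic, and $w(0)=0$.

Put $e=\pi_ju-N_j(u)$, so that $|e|\le2\dist(u,X_j)$. Since $j$ and $N_j(\E u)$ are functions of $b$,
\[
\pi_jw=(I-\E)\bigl(N_j(u)-N_j(\E u)+e\bigr).
\]
By \eqref{lin}, $\|w\|_k\le C_0(2\delta\|w\|_k+2\|e\|_k)$. Hence $\|w\|_k\le4C_0\|e\|_k\to0$.

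Consider $V_\nu=U_\nu\circ\kappa_\nu^{-1}$. We have shown that $\rho_1(V_\nu)\to0$ on $\R$ and $\rho_2(V_\nu)\to0$ on $\R+i$, in harmonic measure. The harmonic measure of $\R+i$ at $\zeta$ is $\im\zeta$. By subharmonicity, any normal limit $V$ of the $V_\nu$ satisfies \eqref{bc}. Also $V(it)=x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p3}]
Suppose that $X$ is not polynomially convex, and let $V$ be given by Lemma~\ref{strip}. By \eqref{bc} and (F), $V$ is smooth on $\ol{\mathbb S}$, with $V(\R)\subset X_1$ and $V(\R+i)\subset X_2$.

We first observe that \emph{a holomorphic map $V_*:\mathbb S\to\ol{B(0,2r)}$ that satisfies \eqref{bc} and makes $\varphi\circ V_*$ harmonic is identically zero}. Indeed, $V_*\in S_1\cup S_2$ wherever $V_*'\ne0$. Totally real manifolds contain no analytic discs, so $V_*$ is constant. By \eqref{bc}, the constant lies in $X_1\cap X_2=\{0\}$.

For small $r$, the pull-back of $d^c\varphi$ to $X_j$ equals $da_j$ with $a_j(0)=0$. Write $\zeta=s+it$ and $v=\varphi\circ V$, and define
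\[
m(s)=\int_0^1v(s+it)\,dt,\qquad A(s)=m'(s)+a_1(V(s))-a_2(V(s+i)).
\]
On the boundary lines, $\frac d{ds}a_j(V)=-v_t$. Therefore
\[
A'(s)=\int_0^1\Delta v(s+it)\,dt\ge0 .
\]
The functions $m$ and $a_j$ are bounded, so $\int_s^{s+1}A$ is bounded. Since $A$ is monotone, it is bounded too, and $\Delta v$ is integrable on $\mathbb S$.

The observation thus applies to every normal limit of the translates $V(\cdot+s)$ as $s\to\pm\infty$. So these translates tend to $0$ locally uniformly in $\mathbb S$, and $m(s)\to\varphi(0)$. The Poisson formula for the bounded harmonic function $\re G(V)$ gives
\[
\int_s^{s+1}\bigl(|V(\sigma)|^k+|V(\sigma+i)|^k\bigr)\,d\sigma\le C\re G(V(s+i/2))\longrightarrow0 .
\]
Consequently $\int_s^{s+1}A\to0$ at both ends, and $A\equiv0$. Then $v$ is harmonic, and the observation gives $V\equiv0$. This is a contradiction, because the image of $V$ contains a point outside $X$.
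\end{proof}

\section{Examples}\label{s6}

We now prove Theorem~\ref{th3}. We first construct three disjoint Lagrangian discs in $\C^2$ with an attached bounded analytic disc. We then insert shrinking copies of them into a union of tori.

The analytic disc follows an infinite tree of gradient lines. The relation between finite gradient trees and holomorphic polygons is due to Fukaya and Oh \cite{FO}; we use the idea, but none of their results. For a surface with one complex tangent that is holomorphically convex but not locally rationally convex, see Forstneri\v c \cite{Fo}.

\subsection{Three Gradient Fields in the Plane}

Let $v_1,v_2,v_3\in\R^2$ be the vertices of an equilateral triangle with unit sides, none parallel to a coordinate axis. Identify $\mathbb Z/6$ with the cyclic list
\[
(1,2),\ (1,3),\ (2,3),\ (2,1),\ (3,1),\ (3,2).
\]
The neighbors of $(i,j)$ are $(i,k)$ and $(k,j)$, where $k$ is the third index. For $a=(i,j)$ put $e_a=v_i-v_j$. Consecutive $e_a$ make an angle of $60^\circ$. Let $e_a^\perp$ be a unit normal to $e_a$.

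For functions $f_1,f_2,f_3$ put $h_a=f_i-f_j$. Then
\begin{equation}\label{rel}
h_{a+3}=-h_a,\qquad h_a=h_{a-1}+h_{a+1}.
\end{equation}
Conversely, functions satisfying \eqref{rel} determine $f_1$ and $f_2$ once we set $f_3=\ip{v_3}{\cdot}$.

\begin{lemma}\label{plug}
There are smooth functions $f_1,f_2,f_3$ on $\R^2$, with $f_j=\ip{v_j}{\cdot}$ outside a compact set, such that no $h_a$ has a critical point and the following holds. There are compact sets $D_a$ and times $T_a^0,T_a^+,T_a^->0$ such that the flow $\Theta_a^t$ of $\nabla h_a$ satisfies
\[
\Theta_a^{T_a^0}(0)\in\operatorname{int}D_a,\qquad \Theta_a^{T_a^\pm}(D_{a\pm1})\subset\operatorname{int}D_a .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: six arcs.}
Let $P_a$ be $e_a$ rotated by $15^\circ$ toward $e_{a+1}$. The function $\ip{e_a}{\cdot}$ takes the increasing values $0$, $\cos75^\circ$, $\cos45^\circ$, $\cos15^\circ$ at the points $0,P_{a+1},P_{a-1},P_a$. It is negative at the other three $P_b$.

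Join these four points by a smooth graph
\[
\gamma_a=\{se_a+k_a(s)e_a^\perp:0\le s\le\cos15^\circ\}
\]
that is parallel to $e_a$ near each of them. Then $\gamma_a\cap\gamma_{a+3}=\{0\}$. Let $\tau_a$ be the unit tangent to $\gamma_a$, oriented by $s$.

By general position we may assume that, away from the marked points $0,P_0,\dots,P_5$, the arcs meet only at finitely many transverse \emph{crossings} of two arcs. We may also assume that at each crossing of $\gamma_a$ with $\gamma_b$,
\begin{equation}\label{gen}
|\ip{\xi}{\tau_a}|\ne\ip{e_a}{\tau_a}\quad\text{for }\xi=e_b\text{ and for }\xi=\ip{e_b}{\tau_b}\tau_b .
\end{equation}
Indeed, after squaring, these are real-analytic inequations in $(\tau_a,\tau_b)$, and they hold at $(e_a,e_b)$. So they can be achieved by slightly turning the arcs at the crossings.

\smallskip
\noindent\emph{Step 2: the model along an arc.}
Use the coordinates $s=\ip{e_a}{x}$ and $t=\ip{e_a^\perp}{x}-k_a(s)$, in which $\gamma_a\subset\{t=0\}$. Let $\mu(s)\ge0$ be the sum of two bump functions of integral $1$, supported on the straight parts of $\gamma_a$ just after $P_{a+1}$ and just after $P_{a-1}$. Put
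\[
g_a(s,t)=\frac{k_a'(s)}{1+k_a'(s)^2}\,t-\frac M2\mu(s)t^2 .
\]
This function vanishes for $s$ near the four marked values.

Suppose that $h_a=s+g_a$ near $\gamma_a$. A direct computation gives $\nabla h_a=\ip{e_a}{\tau_a}\tau_a$ on $\gamma_a$, so $\gamma_a$ is a trajectory. Let $T_a^0$ and $T_a^\pm$ be the travel times from $0$ and from $P_{a\pm1}$ to $P_a$.

The derivative of $\Theta_a^{T_a^\pm}$ at $P_{a\pm1}$ fixes $e_a$, which is the value of $\nabla h_a$ at both ends. Passing through a bump multiplies the normal component by $e^{-M}$, and elsewhere the linearized flow does not depend on $M$. So, as $M\to\infty$, this derivative tends to the orthogonal projection onto $\R e_a$.

Define $\|\xi\|_a=|\ip\xi{e_a}|+2|\ip\xi{e_a^\perp}|$. Then $|\ip\xi{e_a}|\le\frac12\|\xi\|_{a\pm1}$. Fix $M$ so large that all twelve derivatives are strict contractions from $\|\cdot\|_{a\pm1}$ to $\|\cdot\|_a$. We may then take for $D_a$ the closed $\|\cdot\|_a$-ball about $P_a$, with a common small radius.

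\smallskip
\noindent\emph{Step 3: realizing the six models.}
We use thin perturbations, in the spirit of Gromov's convex integration \cite{Gr}. Start with $h_a=\ip{e_a}{\cdot}$ and treat $a=0,\dots,5$ in turn. Stage $a$ will replace $h_a=s$ by $s+g_a$ near $\gamma_a$. It will preserve \eqref{rel}, create no critical points, and leave $h_b$ unchanged near $\gamma_b$ for every $b\ne a$.

At the start of stage $a$ we have $\partial_sh_{a-1}+\partial_sh_{a+1}=1$ on $\gamma_a$. At a crossing with $\gamma_b$, the vector $\nabla h_b$ is one of the two vectors $\xi$ in \eqref{gen}, so $|\partial_sh_b|\ne1$. If $b\equiv a\pm1\pmod3$, then $h_b$ equals $h_{a\pm1}$ up to sign, and hence $\partial_sh_{a\mp1}\ne0$ at that crossing.

So there is a partition of unity $\chi_+(s)+\chi_-(s)=1$ on $\gamma_a$ with two properties. On the support of $\chi_\pm$ we have $\partial_sh_{a\pm1}\ne0$ along $\gamma_a$. Also, $\chi_\pm$ vanishes near the crossings with the arcs $\gamma_b$, $b\equiv a\pm1\pmod 3$.

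Let $\kappa\in C_c^\infty(\R)$ equal $1$ near $0$, and put $g_\pm=\chi_\pm(s)\kappa(t/\delta)g_a(s,t)$. Add $g_\pm$ to $h_{a\pm1}$ and $g_++g_-$ to $h_a$, and change the other three functions according to $h_{b+3}=-h_b$. This preserves \eqref{rel}.

We have $\partial_sg_\pm=O(\delta)$. So for small $\delta$, the $s$-derivative of each modified function is still nonzero on the support of its modification, and no critical point appears. For small $\delta$, the support of $g_\pm$ also misses $\gamma_{a+3}$ and the arcs $\gamma_b$ with $b\equiv a\pm1\pmod3$. Thus $h_b$ is unchanged near $\gamma_b$ for $b\ne a$. After six stages the proof is complete.
\end{proof}

\subsection{An Analytic Disc Attached to Three Disjoint Lagrangian Discs}

\begin{lemma}\label{disc}
There is $R>0$ such that, for every small $\ee>0$, some nonconstant bounded holomorphic map $u:\D\to\C^2$ has almost all its boundary values in
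\[
Y_\ee=\bigcup_{j=1}^3\{x+i\ee\nabla f_j(x):x\in\R^2,\ |x|\le R\}.
\]
\end{lemma}

\begin{proof}
Constants below do not depend on $\ee$.

\smallskip
\noindent\emph{Step 1: a slit domain.}
We build a planar domain from rectangles whose horizontal sides carry labels in $\{1,2,3\}$. Start with the two rectangles
\[
[0,T^0_{(1,2)}/\ee]+i[0,1],\qquad [-T^0_{(2,1)}/\ee,0]+i[0,1],
\]
each labeled $1$ on top and $2$ on the bottom. The \emph{far side} of a rectangle is the vertical side farther from the imaginary axis. The \emph{type} of a rectangle is the pair (top label, bottom label) in the right half-plane, and the reversed pair in the left half-plane.

Consider a rectangle of height $w$, with top label $i$ and bottom label $j$. To its far side attach two \emph{children} of height $w/2$, one above the other. The upper child has top label $i$, and the lower child has bottom label $j$. Their common horizontal side is a slit, which carries the third label $k$ on both banks. If a child has type $a$, then its parent has type $a\pm1$, and we give the child the length $(w/2)T_a^\pm/\ee$. Continue indefinitely.

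Let $\mathcal D$ be the union of the open rectangles and of the open vertical segments along which they are attached. It is a simply connected domain. For small $\ee$, every rectangle is longer than it is high. Identify $\mathcal D$ conformally with $\D$, sending $i/2$ to $0$. The open horizontal sides, approached from inside their rectangles, correspond to disjoint arcs of $\partial\D$. This defines a label function $j$ on these arcs. We put $j=1$ on the rest of the circle.

\smallskip
\noindent\emph{Step 2: Bishop's equation \cite{Bi}.}
Let $\Lambda$ bound the $|\nabla f_j|$ and their Lipschitz constants, and let $H$ be harmonic conjugation on $\partial\D$. If $\ee\Lambda<1/2$, the map $x\mapsto-H(\ee\nabla f_j(x))$ is a contraction of $L^2(\partial\D,\R^2)$. Its fixed point gives a holomorphic map $u=x+iy$ of Hardy class $H^2$, with $x(0)=0$ and
\[
y=\ee\nabla f_j(x)\quad\text{almost everywhere on }\partial\D .
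\]
The three graphs are disjoint and each label occurs on an arc, so $u$ is not constant. Since $|y|\le\ee\Lambda$, it remains to bound $x$ independently of $\ee$.

\smallskip
\noindent\emph{Step 3: oscillation.}
Fix $z\in\D$ and a label $j_0$. Let $P_z$ denote the Poisson integral at $z$, and let $\omega$ be the harmonic measure of $\{j\ne j_0\}$ at $z$. Put $\sigma^2=P_z|x-x(z)|^2$. The sum of the squares of the components of $u-u(z)$ is holomorphic and vanishes at $z$. Therefore
\[
\sigma^2=P_z|y-y(z)|^2\le P_z|y-\ee\nabla f_{j_0}(x(z))|^2\le\ee^2\Lambda^2(\sigma^2+4\omega).
\]
Hence $(1-|z|^2)|u'(z)|\le\sqrt2\,\sigma\le C\ee\,\omega^{1/2}$.

Now regard $u$ as a map on $\mathcal D$. Let $\zeta=s+it\in\mathcal D$ lie in a closed rectangle of height $w$, and put $\delta=\dist(\zeta,\partial\mathcal D)$. Suppose that $\delta<w/8$. A nearest boundary point $\zeta_0$ then lies on a horizontal side of the rectangle or is the midpoint of its far side. By the labeling rule, the component of $\mathcal D\cap B(\zeta_0,w/4)$ containing $\zeta$ borders only sides with one label $j_0$.

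Beurling's estimate for simply connected domains \cite{GM} gives $\omega\le C(\delta/w)^{1/2}$. This bound is trivial when $\delta\ge w/8$. By the Schwarz lemma, we obtain in all cases
\[
|u'(\zeta)|\le C\ee\,w^{-1/4}\delta^{-3/4}.
\]
Here $\delta$ is at least the smaller of $w/8$ and the distance from $t$ to the bottom, middle and top heights of the rectangle. Integrating in $t$, we find that $u$ extends continuously to the horizontal sides from inside each rectangle. We also find that $u$ oscillates by at most $C\ee$ on every vertical cross-section of every rectangle.

\smallskip
\noindent\emph{Step 4: following the flows.}
In a rectangle of type $a$ and height $w$, let $\bar x(s)$ be the mean of $x$ over the vertical cross-section at $s$. The Cauchy--Riemann equations give $\bar x'=(y_{\rm top}-y_{\rm bottom})/w$. Use the time $\tau=\ee|s-s_0|/w$, where $s_0$ is the abscissa of the near side. By the boundary condition and Step 3,
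\[
\frac{d\bar x}{d\tau}=\nabla h_a(\bar x)+O(\ee).
\]
The total time is the number $T_a^0$ or $T_a^\pm$ that was used to define the length of the rectangle.

In the two initial rectangles, $\bar x$ starts within $O(\ee)$ of $0$. In a child, it starts within $O(\ee)$ of the final value in the parent. Only finitely many times occur, so Gronwall's inequality and Lemma~\ref{plug} apply uniformly. For small $\ee$, it follows by induction that the final value of $\bar x$ in every rectangle of type $a$ lies in $D_a$. Speeds and times are bounded, so $|x|\le R$ on $\mathcal D$ for a fixed $R$.
\end{proof}

\subsection{Rationally Convex Tori that are not Locally Polynomially Convex}

\begin{proof}[Proof of Theorem~\ref{th3}]
\emph{Step 1: the construction for $m=n=2$.}
For $3<j\le l$ put $f_j=\ip{v_j}{\cdot}$, where $|v_j|>\max_{i\le3}\sup|\nabla f_i|$. Write $v_j=(v_j^1,v_j^2)$, and choose the new vectors so that $v_1^\alpha,\dots,v_l^\alpha$ are distinct for $\alpha=1,2$. The gradients $\nabla f_1,\dots,\nabla f_l$ are then distinct at every point. Let $\Lambda$ bound their lengths. Enlarge $R$ so that $f_j=\ip{v_j}{\cdot}$ for $|x|\ge R/2$.

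For $k\ge1$ put
\[
c_k=2^{-k},\quad I_k=[0.9c_k,1.1c_k],\quad r_k=\frac{c_k}{10R},\quad \ee_k=\frac{2^{-k^2}}{2\Lambda},\quad q_k=(c_k,c_k).
\]
Choose a smooth function $a:\R\to[0,1/(2\Lambda)]$ that vanishes only at $0$, does so to infinite order, and equals $\ee_k$ on $I_k$.

For $\alpha=1,2$, choose smooth Jordan curves $\Gamma_1^\alpha,\dots,\Gamma_l^\alpha\subset\C$ that meet pairwise only at $0$ and coincide, in the square $Q=[-1,1]+i[-1,1]$, with the graphs $y=v_j^\alpha a(x)$. This is possible because the graphs have the same order on both sides of $0$. They can therefore be closed up by nested arcs outside $Q$.

The part of the torus $\Gamma_j^1\times\Gamma_j^2$ that lies in $Q\times Q$ over $I_k\times I_k$ is the graph $y=\ee_kv_j$. For every $k$, replace it by the graph
\[
y=\ee_k\nabla f_j\bigl((x-q_k)/r_k\bigr),\qquad x\in I_k\times I_k ,
\]
and call the result $L_j$. Since $\ee_kr_k^{-N}\to0$ for every $N$, each $L_j$ is a smooth embedded torus. It is Lagrangian, because the modified parts are graphs of gradients. Any two of the $L_j$ meet exactly at $0$. Put $K=\bigcup L_j$.

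The set $K$ contains $q_k+r_kY_{\ee_k/r_k}$, and these sets shrink to $0$. By Lemma~\ref{disc}, the polynomial hull of $K\cap\ol{B(0,r)}$ contains a nonconstant analytic disc for every $r>0$. Such a disc cannot lie in a finite union of totally real manifolds. So $K\cap\ol{B(0,r)}$ is not polynomially convex.

\smallskip
\noindent\emph{Step 2: localizing the rational hull.}
Let $Z=\mathcal R(K)$, and put
\[
R_k=I_k+i[-\Lambda\ee_k,\Lambda\ee_k],\qquad E^\alpha=\bigcup_j\Gamma_j^\alpha\cup\bigcup_kR_k .
\]
Products of compact planar sets are rationally convex, so $Z\subset E^1\times E^2$. We claim that
\begin{equation}\label{box}
Z\setminus K\subset\bigcup_{k,k'}R_k\times R_{k'} .
\end{equation}

Fix $z_2^0\in E^2\setminus\bigcup R_k$, and let $K_0\subset Z_0\subset E^1$ be the fibers of $K$ and $Z$ over $z_2^0$. By symmetry, it suffices to show that $Z_0=K_0$. Suppose not. The set $K_0$ is a union of curves $\Gamma_j^1$, and no component of $\C\setminus K_0$ is contained in $E^1$. Hence $\partial Z_0\not\subset K_0$. So some closed disc, with center $a_1$, meets $Z_0$ in a single point $z_1^0$, which lies on its boundary and not in $K_0$.

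Likewise, some closed disc with center $a_2$ meets $E^2$ only at $z_2^0$. If $z_2^0\ne0$, this holds because $E^2$ is a smooth arc near $z_2^0$. If $z_2^0=0$, it holds because $E^2\subset\{|y|\le x^2\}$ near $0$.

Let $P$ be a small closed bidisc centered at $(z_1^0,z_2^0)$ and disjoint from $K$. The function
\[
\frac{z_1^0-a_1}{z_1-a_1}\left(\frac{z_2^0-a_2}{z_2-a_2}\right)^N
\]
equals $1$ at the center of $P$. For large $N$, it has modulus less than $1$ on $Z\cap\partial P$. This contradicts (C), and \eqref{box} follows.

\smallskip
\noindent\emph{Step 3: rational convexity.}
Suppose that $z^0\in Z\setminus K$. By \eqref{box}, $z^0$ lies in some box $P=R_k\times R_{k'}$. Choose a smoothly bounded convex domain $\Delta\Subset(0,1)^2$ that contains $I_k\times I_{k'}$ and whose closure meets no other such product. Put $U=\Delta+i(-1,1)^2$.

The set $K'=K\cap\ol U$ is a disjoint union of $l$ Lagrangian discs. It is rationally convex by \cite{DS}, or by Theorem~\ref{th1} with $\Sigma=W=\emptyset$. So there is a polynomial $p$ with $p(z^0)=0$ and no zeros on $K'$. It has a holomorphic logarithm $g$ near $K'$.

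Let $\chi\in C_c^\infty(U)$ equal $1$ near $P$. By \eqref{box}, $(Z\cap U)\setminus P\subset K'$. Hence $g\,\db\chi$, extended by zero, is a smooth $\db$-closed form near $Z$. Solve $\db v=g\,\db\chi$ on a Stein neighborhood of $Z$.

The function $pe^{-v}$ near $Z\cap P$ and the function $e^{\chi g-v}$ near $Z\setminus P$ glue to a holomorphic function near $Z$. It vanishes at $z^0$ and has no zeros on $K$. Approximate it by a rational function as in (C), and subtract the value of that function at $z^0$. The numerator is a polynomial that vanishes at $z^0$ but nowhere on $K$. This contradicts $z^0\in Z$. Thus $K$ is rationally convex.

\smallskip
\noindent\emph{Step 4: higher dimensions.}
Let $C_1,\dots,C_l\subset\C$ be circles meeting pairwise only at $0$, and put
\[
X=\bigcup_{j=1}^l L_j\times C_j^{\,m-2}\times\{0\}\subset\C^2\times\C^{m-2}\times\C^{n-m}.
\]
These $l$ tori are isotropic and meet pairwise exactly at the origin. Their union lies in $K\times(\bigcup C_j)^{m-2}\times\{0\}$, which is rationally convex and is a finite union of totally real tori. By Lemma~\ref{tr}, $X$ is rationally convex. Finally, $X$ contains $K\times\{0\}$. By Step 1, the polynomial hull of each $X\cap\ol{B(0,r)}$ contains a nonconstant analytic disc, so this set is not polynomially convex.
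\end{proof}

\end{document}
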